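\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gnp}[2]{\mathbf{G}(#1,#2)}
\newcommand{\dnp}[2]{\mathbf{D}(#1,#2)}
\newcommand{\R}{\mathbf{R}}
\newcommand{\rim}{\mathbf{v}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\title{Rainbow universality for spanning trees in\\ uniformly coloured randomly perturbed graphs}
\author{Claude}
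\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an $n$-vertex graph of minimum degree at least $\delta n$, add the edges of $\gnp{n}{C/n}$, and give every edge an independent uniformly random colour from $[n-1]$. Katsamaktsis, Letzter and Sgueglia proved that, for $C=C(\delta,d)$ large enough, any one spanning tree of maximum degree at most $d$ has a rainbow copy with high probability. They asked whether all these trees appear simultaneously.

We prove that they do, and that one can take $C=Kd\log(d/\delta)$ for an absolute constant $K$. For every $d$, this dependence on $\delta$ is optimal up to a constant factor, and it is new even for a single uncoloured tree. The result allows $d/\delta$ to grow like a small power of $\log n$, and for a single tree it holds for all $d=d(n)$ and $\delta=\delta(n)$. We prove the same statements for oriented trees in perturbed digraphs.
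\end{abstract}

\section{Introduction}

Let $G_0$ be a graph on $[n]$ with minimum degree at least $\delta n$, and let $\gnp{n}{p}$ be the binomial random graph on the same vertices. Their union is called a \emph{randomly perturbed graph}. The model goes back to Bohman, Frieze and Martin~\cite{BFM}, who showed that for fixed $\delta>0$ and a large constant $C$, the graph $G_0\cup\gnp{n}{C/n}$ is Hamiltonian with high probability.\footnote{That is, with probability tending to $1$ as $n\to\infty$.}

Write $\cT(n,d)$ for the family of $n$-vertex trees of maximum degree at most $d$. Krivelevich, Kwan and Sudakov~\cite{KKS} showed that $G_0\cup\gnp{n}{C/n}$ typically contains any given $T\in\cT(n,d)$ once $C=C(\delta,d)$ is large. B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk and Person~\cite{BHKMPP} strengthened this to \emph{universality}: all members of $\cT(n,d)$ appear at the same time. In $\gnp{n}{p}$ alone the threshold for this is $\log n/n$, by a theorem of Montgomery~\cite{Mont}.

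We study the coloured version of the problem. A graph is \emph{uniformly coloured} in $\cC$ if its edges receive independent, uniformly random colours from $\cC$, and a subgraph is \emph{rainbow} if no colour repeats on it. A rainbow spanning tree needs $n-1$ colours. Aigner-Horev, Hefetz and Lahiri~\cite{AHL} found a rainbow copy of a given $T\in\cT(n,d)$ in the perturbed graph using $(1+\eps)n$ colours and $p=\omega(1/n)$. Katsamaktsis, Letzter and Sgueglia then removed the slack from both parameters.

\begin{theorem}[{\cite[Theorem 1.3]{KLS}}]\label{thm:KLS}
For all $\delta\in(0,1)$ and $d\ge2$ there is $C$ with the following property. If $G_0$ is an $n$-vertex graph of minimum degree at least $\delta n$ and $T\in\cT(n,d)$, then $G_0\cup\gnp{n}{C/n}$, uniformly coloured in $[n-1]$, with high probability contains a rainbow copy of $T$.
\end{theorem}

They asked whether Theorem~\ref{thm:KLS} has a universal version. Since then, Krueger and Staudinger~\cite{KS} have proved rainbow universality for oriented \emph{cycles} in perturbed digraphs, extending~\cite{KLSham}, and Aigner-Horev, Hefetz, Person and Trushkin~\cite{AHPT} have embedded a \emph{single} tree with $n-1$ colours in pseudorandom graphs. As far as we know, the question has remained open.

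A second problem is to determine how $C$ depends on $\delta$. For uncoloured Hamilton cycles the answer is $\Theta(\log(1/\delta))$, by Hahn-Klimroth, Maesaka, Mogge, Mohr and Parczyk~\cite{HMMMP}, and Ma and Yan~\cite{MY} recently found the sharp constant. For a single uncoloured tree, the bound in~\cite{HMMMP} is $C=O_d(\delta^{-(d+1)}\log(1/\delta))$. It is noted there that the optimal bound $O_d(\log(1/\delta))$ would follow from a positive answer to a question about almost spanning trees in $\gnp{n}{p}$.

Our main result settles both problems.

\begin{theorem}\label{thm:main}
There are absolute constants $K,c>0$ such that the following holds. Let $d=d(n)\ge2$ and $\delta=\delta(n)\in(0,1)$ satisfy $d/\delta\le(\log n)^c$, and let
\begin{equation}\label{eq:p}
\frac{Kd\log(d/\delta)}{n}\le p\le 1.
\end{equation}
Let $G_0$ be an $n$-vertex graph of minimum degree at least $\delta n$, and colour $G_0\cup\gnp{n}{p}$ uniformly in $[n-1]$. Then, with high probability, it contains a rainbow copy of every $T\in\cT(n,d)$.
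\end{theorem}

For one tree at a time, no restriction on $d$ and $\delta$ is needed.

\begin{theorem}\label{thm:single}
There is an absolute constant $K$ such that the following holds for all $d=d(n)\ge2$, $\delta=\delta(n)\in(0,1)$ and $p$ satisfying~\eqref{eq:p}. If $G_0$ is an $n$-vertex graph of minimum degree at least $\delta n$ and $T\in\cT(n,d)$, then $G_0\cup\gnp{n}{p}$, uniformly coloured in $[n-1]$, with high probability contains a rainbow copy of $T$.
\end{theorem}

When $d/\delta\ge n^{\Omega(1)}$ the random edges suffice on their own, and Theorem~\ref{thm:single} follows from the rainbow threshold theorems of Bell, Frieze and Marbach~\cite{BFMrainbow} and Han and Yuan~\cite{HY}. The new range is $d/\delta=n^{o(1)}$. Without colours, and for fixed $\delta$ and polynomially large $d$, Joos and Kim~\cite{JK} have sharper bounds.

The proof also handles orientations.

\begin{theorem}\label{thm:directed}
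Theorems~\ref{thm:main} and~\ref{thm:single} remain true when $G_0$ is a digraph of minimum semi-degree at least $\delta n$, the graph $\gnp{n}{p}$ is replaced by the binomial random digraph $\dnp{n}{p}$, and $\cT(n,d)$ is replaced by the family of all orientations of its members.
\end{theorem}

This extends a theorem of Morawski and Petrova~\cite{MP}, which concerns a single uncoloured oriented tree with $\delta$ and $d$ fixed.

Two standard obstructions, isolated vertices (as in~\cite{HMMMP}) and dominating sets (as in~\cite{Kriv}), show that~\eqref{eq:p} has the right form even without colours.

\begin{proposition}\label{prop:lower}
Fix $d\ge2$, $\delta\in(0,1/3)$ and $C>0$, and let $G_0=K_{\lceil\delta n\rceil,\,n-\lceil\delta n\rceil}$. Suppose that
\begin{enumerate}[\rm(a)]
\item $C<\log\frac{1-\delta}{d\delta}$, or
\item $d$ is sufficiently large, $\delta\le d^{-2}$ and $C\le\frac18 d\log d$.
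\end{enumerate}
Then there is $T\in\cT(n,d)$ which, with high probability, is not contained in $G_0\cup\gnp{n}{C/n}$.
\end{proposition}

So the best constant $C$ in Theorem~\ref{thm:KLS}, and in its universal version, has order $\log(1/\delta)$ for fixed $d$ as $\delta\to0$. For $\delta=d^{-2}$ it has order $d\log d$ as $d\to\infty$.

\paragraph{Organisation.}
Section~\ref{sec:coupling} gives a tool for randomly labelled sets, which we use in Section~\ref{sec:almost} to embed almost spanning rainbow forests. Section~\ref{sec:overview} outlines the main argument and reduces our theorems to two propositions. These are proved in Sections~\ref{sec:embedding} and~\ref{sec:patterns}, and Section~\ref{sec:remarks} lists open problems. Two supplementary proofs, including that of Proposition~\ref{prop:lower}, are in the appendices.

\paragraph{Notation.}
We write $V=[n]$ and assume that $n$ is large. An \emph{oriented graph} is a digraph with at most one edge on each pair of vertices. Its degrees, components and distances are those of the underlying graph, and embeddings must preserve directions. The \emph{minimum semi-degree} of a digraph is the least of all its in- and out-degrees. For a finite set $X$, the random set $X_p$ contains each element independently with probability $p$.

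Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and logarithms without a base are natural. For $x,y\in(0,1/2]$, the notation $x\ll y$ means that $x=y^A$ for a sufficiently large \emph{absolute} constant $A$. We often use the bound
\begin{equation}\label{eq:falling}
N(N-1)\cdots(N-j+1)\ge (N!)^{j/N}\ge (N/\e)^j\qquad(0\le j\le N).
\end{equation}

\section{McDiarmid argument for spread labelled sets}\label{sec:coupling}

A random subset $A$ of a finite set $X$ is \emph{$q$-spread} if $\PP[B\subseteq A]\le q^{|B|}$ for every $B\subseteq X$. We need a form of the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} and Frankston, Kahn, Narayanan and Park~\cite{FKNP} that allows a few missing elements and has a very small failure probability.

\begin{lemma}\label{lem:spread}
Let $A$ be a $q$-spread random subset of $X$ of size at most $\ell$. Let $1\le r\le\ell$ and $u\ge2\log_2(2\ell/r)$ be integers, and let $2^{12}qu\le p\le1$. Then, with probability at least $1-2^{-ru}$, some set $A_0$ in the support of $A$ satisfies $|A_0\setminus X_p|<r$.
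\end{lemma}

The proof, given in Appendix~\ref{app:spread}, is the argument of Park and Pham~\cite{PP} with failed rounds repeated, as in Bell~\cite{Bell}.

Given finite sets $E$ and $\Sigma$, a \emph{labelled set} is a subset of $E\times\Sigma$ that meets each fibre $\{e\}\times\Sigma$ at most once. The next lemma uses the coupling of McDiarmid~\cite{McD}, which was applied to rainbow problems in~\cite{FK,KLS}. For $r=1$ it is closely related to the results of~\cite{BFMrainbow,HY}.

\begin{lemma}\label{lem:labelled}
Let $A$ be a $(q/|\Sigma|)$-spread random labelled set of size at most $\ell$, and let $r,u,p$ be as in Lemma~\ref{lem:spread}. Form a labelled set $Y$ by selecting each $e\in E$ with probability $p$ and giving it a uniformly random label, all independently. Then, with probability at least $1-2^{-ru}$, some set $A_0$ in the support of $A$ satisfies $|A_0\setminus Y|<r$.
\end{lemma}

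\begin{proof}
Let $\mathcal F$ consist of the sets obtained from members of the support by deleting fewer than $r$ elements. By Lemma~\ref{lem:spread}, the set $(E\times\Sigma)_{p/|\Sigma|}$ contains a member of $\mathcal F$ with probability at least $1-2^{-ru}$. We change its distribution to that of $Y$ one fibre at a time, and check that this probability never decreases.

Consider the fibre of $e$ and condition on all the other fibres. If they already contain a member of $\mathcal F$, there is nothing to check. Otherwise, let $\Sigma'$ be the set of labels $\sigma$ such that adding $(e,\sigma)$ creates a member of $\mathcal F$. Members of $\mathcal F$ meet the fibre at most once, so we succeed exactly when the fibre contains an element of $\{e\}\times\Sigma'$. This has probability at most $p|\Sigma'|/|\Sigma|$ before the change, and exactly $p|\Sigma'|/|\Sigma|$ after it.
\end{proof}

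\section{Almost spanning rainbow forests in random graphs}\label{sec:almost}

For $V_0\subseteq V$, let $\R=\R(V_0,p)$ be the random oriented graph in which each pair not contained in $V_0$ is occupied with probability $p$ and then directed by a fair coin, all independently. We can realise $\R$ as a subgraph of $\dnp{n}{p}$ and, forgetting directions, as a subgraph of $\gnp{n}{p}$.

The following theorem finds almost all of a rainbow forest in $\R$. It lets us fix one vertex in each component and insist on any typical property of the embedding.

\begin{theorem}\label{thm:almost}
Let $V_0\subseteq V$ and $\cC\subseteq[n-1]$ satisfy $|V_0|\le n/2\le|\cC|$. Let $H$ be an oriented forest of maximum degree at most $d$. Let $Z\subseteq V(H)$ meet each component at most once and satisfy $|V(H)\setminus Z|\le|V\setminus V_0|$, and let $\psi:Z\to V_0$ be injective.

Let $\Phi$ contain at least half of the injections $V(H)\to V$ that extend $\psi$ and send $V(H)\setminus Z$ into $V\setminus V_0$. For each $\phi\in\Phi$, let $E_\phi$ be a set of at most $|\cC|$ edges of $H$. Let $1\le r\le n$ and $u\ge2\log_2(2n/r)$ be integers, let $2^{21}du/n\le p\le1$, and colour $\R(V_0,p)$ uniformly in $[n-1]$.

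Then, with probability at least $1-2^{-ru}$, there are $\phi\in\Phi$ and an injection $\chi:E_\phi\to\cC$ such that, for all but fewer than $r$ edges $e\in E_\phi$, the image $\phi(e)$ is an edge of $\R$ of colour $\chi(e)$.
\end{theorem}

\begin{proof}
Put $N=|V\setminus V_0|$. First let $\phi$ be uniform among all the injections described in the statement. We bound the probability that $\phi(E(H))$ occupies a given set $B$ of $j\ge1$ pairs, following the computation for trees in~\cite{FKNP}.

If this probability is positive, then $B$ is a forest in which each component has at most one vertex in $V_0$, and the preimage of such a vertex is known. Let $i\le j$ be the number of components that avoid $V_0$, so that $B$ has $i+j$ vertices outside $V_0$. Exploring $B$ one component at a time, we see that there are at most $N^id^j$ possibilities for the preimages of these vertices. By~\eqref{eq:falling}, the probability is therefore at most
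\[
N^id^j(\e/N)^{i+j}\le(\e^2d/N)^j\le(15d/n)^j.
\]

Now choose $\phi\in\Phi$ uniformly, and then choose $\chi$ uniformly. Let $E$ be the set of pairs not contained in $V_0$, and let a label consist of a direction and a colour, so that $|\Sigma|=2(n-1)$. The coloured edges $\phi(e)$ with $e\in E_\phi$ form a random labelled set. It contains $j\ge1$ given elements with probability at most
\[
2\left(\frac{15d}{n}\right)^j\left(\frac{\e}{|\cC|}\right)^j\le\left(\frac{2^9d/n}{|\Sigma|}\right)^j.
\]
Lemma~\ref{lem:labelled}, with $q=2^9d/n$ and $\ell=n$, completes the proof.
\end{proof}

\section{Overview of Theorem~\ref{thm:main}}\label{sec:overview}

A direct union bound over trees cannot work. A given colour may be absent with probability about $\e^{-\delta n}$, and for small $\delta$ and $d\ge 3$ there are far more than $\e^{\delta n}$ trees. The same obstacle for oriented cycles is pointed out in~\cite{KS}. We instead sort the trees into at most $\e^{\eps n/2}$ classes, and show that a whole class fails with probability at most $2\e^{-\eps n}$.

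The trees in one class are assembled in different ways from the same small pieces. We embed the pieces once, using Theorem~\ref{thm:almost}. We then join them using edges of $G_0$, in a way that works for every assembly. Missing vertices are inserted with the switching of B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}, which was applied to trees in~\cite{BHKMPP,HMMMP}. Finally, we use up the remaining colours by exchanging the images of pairs of vertices of degree at most two. These exchanges are supplied by Lemma~\ref{lem:labelled}, and they replace the gadgets and templates of~\cite{KLS,KS}. Every loss along the way is polynomial in $\delta/d$, while Theorem~\ref{thm:almost} pays only logarithmically for a small error. This is the source of the bound~\eqref{eq:p}.

We use Chernoff's bound for binomial and hypergeometric variables (see~\cite{JLR}). By stochastic domination, its lower tail also applies to successive trials whose conditional success probabilities are bounded below. We also use the following standard consequence of Azuma's inequality.

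\begin{lemma}\label{lem:perm}
Let $f$ be a function of a uniformly random permutation of at most $n$ elements, and suppose that a transposition changes $f$ by at most $2$. Then $\PP[f\le\EE f-t]\le\exp(-t^2/8n)$ for all $t\ge0$.
\end{lemma}

\subsection{The host graph}\label{sec:host}

Until the end of Section~\ref{sec:patterns} we assume that $d/\delta\le n^c$, except where stated otherwise. We treat graphs and digraphs together. If $G_0$ is a graph, orient its edges at random. If it is a digraph, delete a random edge from each of its $2$-cycles. By Chernoff's bound, some outcome is an oriented graph $D_0$ of minimum semi-degree at least $\delta n/3$. Replacing $\delta$ by $\delta/3$ affects only $K$ and $c$, so we assume that $D_0$ has minimum semi-degree at least $\delta n$.

Choose
\[
\zeta\ll\eps\ll\alpha\ll\beta\ll\mu\ll\gamma\ll\delta/d,
\]
and put $m=\lfloor\mu n\rfloor$ and $b=\lfloor\beta n\rfloor$. All these parameters are absolute powers of $\delta/d$. Hence $\log(1/\eps)=O(\log(d/\delta))$, and we can take $c$ so small that $\zeta\ge n^{-1/100}$. By monotonicity we may assume that $p=Kd\log(d/\delta)/n$, and then $np\le n^{1/4}$.

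Fix a set $S\subseteq[n-1]$ of $m$ colours. Fix also a set $V_0\subseteq V$ of $b$ vertices such that $D_0[V_0]$ has minimum semi-degree at least $\delta b/2$; a random set will do. Let $\R=\R(V_0,p)$. Let $D_1$ consist of those edges of $D_0$ that are neither inside $V_0$ nor on a pair occupied by $\R$, and put
\[
G=D_0[V_0]\cup\R\cup D_1 .
\]
Then $G$ is an oriented graph. It is a subgraph of the perturbed graph or digraph, and it was chosen without looking at the colours. So it suffices to find rainbow copies of \emph{oriented} trees in $G$, uniformly coloured in $[n-1]$.

We expose $G$ in three rounds: first the colours of $D_0[V_0]$, then $\R$ with its colours, and then the colours of $D_1$. With high probability $\Delta(\R)\le\sqrt n$, and with high probability the first round has the following property.
\begin{enumerate}[\rm(Q)]
\item Whenever at most $\beta^2n/2$ vertices and at most $\beta^2n/2$ colours are forbidden, each $x\in V_0$ has at least $\beta^2n$ allowed out-neighbours in $V_0$ that are joined to $x$ by an edge with an allowed colour from $S$. The same holds for in-neighbours.
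\end{enumerate}
To see this, expose the colours of the out-edges of $x$ in $D_0[V_0]$ one by one. Each is a new colour from $S$ with conditional probability at least $(m-b)/n\ge\mu/2$. So, with probability $1-o(1/n)$, at least $\delta\mu b/8\ge2\beta^2n$ of these edges have distinct colours from $S$. The same applies to in-edges, and (Q) follows by a union bound.

\subsection{Cutting trees}

From now on forests are oriented and \emph{rooted}: each component has a root, chosen without regard to the directions of the edges. A vertex counts as its own descendant. In an induced subforest, the root of a component is its vertex of least depth.

\begin{definition}
Let $F'$ be an induced subforest of $F$ that contains all roots of $F$. Call the other roots of $F'$ \emph{new}. We say that $F'$ is \emph{spaced} in $F$ if each new root $y$ has a parent $y'$ and a grandparent $y''$ in $F$, both outside $F'$, and the pairs $\{y',y''\}$ are pairwise disjoint.

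A \emph{core} of a forest $F$ is a set $Z$ that contains all roots, as well as the parent of each of its other members. The components of $F-Z$ are called \emph{branches}. We write $F^Z$ for the forest obtained from $F$ by deleting the edges inside $Z$; its set of roots is $Z$.
\end{definition}

\begin{lemma}\label{lem:cut}
Let $\eta\in(0,1)$, and let $F$ be a forest with at most $n$ vertices, $h$ components and maximum degree at most $d$. Then $F$ has a spaced subforest $F'$ that omits at most $\eta n$ vertices, and $F'$ has a core of size at most $h+\eta n$ whose branches have at most $250d/\eta^3$ vertices each.
\end{lemma}

\begin{proof}
Let $t=\lceil4/\eta\rceil$. Call a vertex \emph{heavy} if it has more than $t^2$ descendants in $F$, and a \emph{fork} if it has at least two heavy children. Ancestors of heavy vertices are heavy. At most $n/t^2$ heavy vertices have no heavy child, so there are at most $n/t^2$ forks.

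A \emph{link} is a descending path $x\,a\,a'\,y$ of heavy vertices in which neither $a$ nor $a'$ is a fork. Its \emph{gap} consists of the descendants of $a$ that are not descendants of $y$. Equivalently, the gap consists of the vertices whose nearest heavy ancestor is $a$ or $a'$. A link is determined by $a$, and also by $a'$, so every vertex lies in at most two gaps. Hence there is a residue $i$ modulo $t$ such that the gaps of the links in which $a$ has depth congruent to $i$ have total size at most $2n/t$. These gaps are pairwise disjoint. Delete them to obtain $F'$. Each new root is the last vertex $y$ of one of these links, so $F'$ is spaced and has at most $n/t$ new roots.

Every descending path $v_0v_1\dots v_{t+2}$ of heavy vertices in $F'$ has a fork in its interior. Indeed, some $v_j$ with $1\le j\le t$ has depth congruent to $i$, and if there were no such fork then $v_j$ would have been deleted.

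Let $Z$ consist of the roots of $F'$ and of all vertices that have a fork among their descendants in $F'$. This is a core. By the previous paragraph, each vertex of the second kind lies at most $t+1$ steps above a fork. Therefore
\[
|Z|\le h+n/t+(t+2)n/t^2\le h+\eta n .
\]
A branch contains no fork. So its heavy vertices, if there are any, form a descending path with at most $t+2$ vertices. The branch thus has at most $(t+2)(1+dt^2)\le250d/\eta^3$ vertices.
\end{proof}

\subsection{Patterns}

Fix a colouring of $D_0[V_0]$ that satisfies (Q). We now define the classes of trees.

\begin{definition}\label{def:pattern}
A \emph{pattern} is a triple $(P,\psi,U)$, where
\begin{itemize}
\item $P$ is a forest with maximum degree at most $d$, with at most $\eps n$ components, and with $n-4d\beta n\le|V(P)|\le n-3b$;
\item $\psi$ is an injection from the roots of $P$ to $V_0$;
\item $U$ is a subset of $S$ of size at most $\eps n$.
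\end{itemize}
An oriented $n$-vertex tree $T$ \emph{fits} this pattern if, for some choice of its root, it has a spaced subforest $F$ with a core $Z$ such that $F^Z$ can be identified with $P$, as a rooted oriented forest, and
\begin{enumerate}[\rm(F1)]
\item $\psi$ is a rainbow embedding of $F[Z]$ into $D_0[V_0]$ with colours in $U$;
\item at most $\eps n$ vertices outside $F$ have their parent or a descendant in $F$.
\end{enumerate}
\end{definition}

\begin{proposition}[Trees that fit a pattern]\label{prop:embed}
Fix a pattern. With probability at least $1-2\e^{-\eps n}$ over the second and third rounds, either $\Delta(\R)>\sqrt n$ or $G$ contains a rainbow copy of every tree that fits the pattern.
\end{proposition}

\begin{proposition}[Few patterns suffice]\label{prop:patterns}
Every orientation of a tree in $\cT(n,d)$ fits some pattern. If $d/\delta\le(\log n)^c$, then there is a family of at most $\e^{\eps n/2}$ patterns such that every such oriented tree fits one of them.
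\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:single} and~\ref{thm:directed}]
Recall that (Q) and $\Delta(\R)\le\sqrt n$ hold with high probability. For the universal statements, take a union bound in Proposition~\ref{prop:embed} over the family given by Proposition~\ref{prop:patterns}. For a single tree $T$ with $d/\delta\le n^c$, use one pattern that $T$ fits.

It remains to treat a single tree when $d/\delta>n^c$. Now~\eqref{eq:p} gives $p\ge Kcd\log n/n$. If $K$ is large, Theorem~\ref{thm:almost} applies with $V_0=Z=\emptyset$, $H=T$, $\cC=[n-1]$, $\Phi$ the set of all bijections, $E_\phi=E(T)$, $r=1$ and $u=\lceil2\log_2(2n)\rceil$. It yields a rainbow copy of $T$ in $\R(\emptyset,p)$ with high probability.
\end{proof}

\section{Embedding trees that fit a pattern}\label{sec:embedding}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Let $(P,\psi,U)$ be the pattern. No particular tree is involved until the last part of the proof.

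Apply Lemma~\ref{lem:cut} to $P$ with $\eta=\alpha$. We obtain a spaced subforest $P_1$ that omits at most $\alpha n$ vertices, and a core $Z_1$ of $P_1$ with $|Z_1|\le2\alpha n$. The branches have at most $s:=250d/\alpha^3$ vertices each. Using (Q) and working downwards from the roots, extend $\psi$ to a rainbow embedding of $P_1[Z_1]$ into $D_0[V_0]$ with colours in $S\setminus U$. We still call it $\psi$.

\paragraph{Sites.}
At least $0.99n$ vertices of $P_1$ lie outside $Z_1$, and none of them is isolated. In any forest, at least half of the non-isolated vertices have degree $1$ or $2$. From these vertices of $P_1$, discard those that lie in $Z_1$, those that are adjacent to $Z_1$, and those that have larger degree in $P$ than in $P_1$. Only $O(d\alpha n)$ vertices are discarded, so at least $0.48n$ remain.

A fifth of the remaining vertices share the same in-degree and out-degree. Let $k\in\{1,2\}$ be their degree. Each has at most $2d+1$ vertices within distance two. So we can greedily choose a set $W$ of at least $n/(30d)$ of them whose closed neighbourhoods are pairwise disjoint.

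We call the star centred at $w\in W$ a \emph{site}, and we denote it by $w$ too. Each site lies in a single branch. Write $\rim(w)$ for the $k$-tuple of neighbours of $w$, listing out-neighbours first.

Say that $y\in V$ \emph{suits} $(x_1,\dots,x_k)\in V^k$ if, for each $j$, the graph $D_0$ has an edge between $y$ and $x_j$ that is directed like the edge between $w$ and the $j$-th entry of $\rim(w)$. A tuple is \emph{rich} if at least $\delta^2n/2$ vertices suit it. Every vertex suits at least $\delta^2n^k$ tuples. By double counting, at least $\delta^2n^k/2$ tuples are rich.

Let $\mathcal X$ consist of all in- and out-neighbourhoods in $D_0$ and, for each rich tuple, the set of vertices that suit it. Then $|\mathcal X|\le2n+n^2$, and every member of $\mathcal X$ has size at least $\delta^2n/2$.

\paragraph{The almost spanning forest.}
Let $H$ be the disjoint union of $P_1^{Z_1}$ and a matching of $b$ \emph{spare} edges. Then $|V(H)\setminus Z_1|\le(n-3b)+2b=|V\setminus V_0|$. Consider the injections $\phi:V(H)\to V$ that extend $\psi$ and send $V(H)\setminus Z_1$ into $V\setminus V_0$. Call $\phi$ \emph{good} if the following hold.
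\begin{enumerate}[\rm(G1)]
\item For all $X\in\mathcal X$ and $y\in V$, there are at least $\gamma n$ sites $w$ such that $\phi(w)\in X$ and $y$ suits $\phi(\rim(w))$.
\item For all $X,Y\in\mathcal X$, at least $\gamma b$ spare edges have their tail mapped into $X$ and their head mapped into $Y$.
\item There are at least $m$ sites $w$ for which $\phi(\rim(w))$ is rich.
\end{enumerate}

\begin{claim}
At least half of these injections are good.
\end{claim}

\begin{proof}
Each condition counts members of a family of disjoint tuples whose images lie in a given set of tuples. The given set has density at least $\delta^4/4$ in $V^j$, where $j\le3$. Only an $O(\beta)$ proportion of $V^j$ has a repeated entry or an entry in $V_0$. So, for uniformly random $\phi$, each site or spare edge is counted with probability at least $\delta^4/8$.

As $|W|\ge n/(30d)$ and $\mu\ll\gamma\ll\delta/d$, each expectation is at least twice the required number, and the required numbers are at least $n^{0.9}$. We may generate $\phi$ from a random permutation of $V\setminus V_0$, and a transposition changes each count by at most $2$. Lemma~\ref{lem:perm} and a union bound over the $O(n^4)$ conditions prove the claim.
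\end{proof}

For each good $\phi$, fix a set $I_\phi$ of exactly $m$ sites as in (G3). Let $E_\phi$ consist of all edges of $H$ except those of the sites in $I_\phi$. Every vertex of $P_1-Z_1$ has one parent edge, so
\[
|E_\phi|\le(n-3b)+b-km\le n-1-m .
\]
Now expose the second round. Apply Theorem~\ref{thm:almost} to $H$, $Z_1$ and the good injections, with $\cC=[n-1]\setminus S$, $r=\lceil\eps n\rceil$ and $u=\lceil2\log_2(2/\eps)\rceil$. We have $u=O(\log(d/\delta))$, so the condition on $p$ holds when $K$ is large.

With probability at least $1-\e^{-\eps n}$ we obtain a good $\phi$ and an injection $\chi:E_\phi\to[n-1]\setminus S$ with the following property. Every $e\in E_\phi$, apart from at most $\eps n$ \emph{faulty} edges, is mapped to an edge of $\R$ of colour $\chi(e)$. Fix such an outcome, and assume that $\Delta(\R)\le\sqrt n$. Write $I=I_\phi$ and $S^*=[n-1]\setminus\chi(E_\phi)$.

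\paragraph{Absorbers.}
The colours of $D_1$ are still independent and uniform. We need two facts about them. The first will be used to place vertices.

\begin{claim}\label{claim:link}
With probability at least $1-\e^{-\beta^3n}$, the following hold for all distinct $x,y\in V$.
\begin{enumerate}[\rm(L1)]
\item For either prescribed direction, there is a family of at least $\mu^5n$ sites $w\notin I$ such that $D_1$ has an edge in that direction between $x$ and $\phi(w)$, and $y$ suits $\phi(\rim(w))$ through edges of $D_1$. All these edges, taken over the whole family, have distinct colours from $S$.
\item For any prescribed orientation of a path of length three, there is a family of at least $\beta^2n$ internally disjoint paths from $x$ to $y$ with that orientation. In each of them the middle edge is the image of a spare edge, and the two outer edges lie in $D_1$. All the outer edges have distinct colours from $S$.
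\end{enumerate}
\end{claim}

\begin{proof}
For (L1), apply (G1) with $X$ the relevant neighbourhood of $x$. Discard the sites in $I$, the at most two sites whose image contains $x$ or $y$, and the at most $2\sqrt n$ sites for which a required pair is occupied by $\R$. From the remaining sites keep exactly $\lfloor m/6\rfloor$. Their required edges are distinct edges of $D_1$, and there are at most $m/2$ of these edges.

Expose their colours one by one. Each edge receives a colour from $S$ that has not been seen before with conditional probability at least $\mu/3$. Accept a site if this happens for all of its $k+1$ required edges. Each site is accepted with conditional probability at least $(\mu/3)^3$. Hence at least $\mu^5n$ sites are accepted, except with probability $\e^{-\Omega(\mu^4n)}$.

For (L2), apply (G2) to the relevant neighbourhoods of $x$ and $y$, in the order dictated by the direction of the middle edge. Discard candidates that meet $x$ or $y$ or that need a pair occupied by $\R$ as an outer edge. Between $\gamma b/2$ and $b$ candidates remain. In the same exposure process, each is accepted with conditional probability at least $(\mu/3)^2$. As $\gamma\mu^2b/18\ge2\beta^2n$, the failure probability is $\e^{-\Omega(\beta^2n)}$. A union bound over $x$, $y$ and the directions finishes the proof.
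\end{proof}

The second fact will be used to absorb colours. Call sites $w\in I$ and $\tilde w\in W\setminus I$ \emph{partners} if $\phi(\tilde w)$ suits $\phi(\rim(w))$, $\phi(w)$ suits $\phi(\rim(\tilde w))$, and the $2k$ edges that witness this lie in $D_1$. These are the \emph{cross edges} of the pair. Since sites are disjoint, different pairs have disjoint sets of cross edges.

For $w\in I$, the tuple $\phi(\rim(w))$ is rich. Apply (G1) with $X$ the set of vertices that suit this tuple and with $y=\phi(w)$. It shows that $w$ has at least $\gamma n-m-3\sqrt n\ge3m$ partners.

Put $\lambda=30d\beta$. Call a pair $(B,S')$, where $B\subseteq W$ and $S'\subseteq[n-1]$, \emph{admissible} if
\[
|B|\le\lambda n,\qquad|S'\triangle S^*|\le\lambda n,\qquad|S'|=k|I\setminus B|,
\]
and $S'$ contains no $\chi$-colour of a site outside $I\cup B$.

\begin{claim}\label{claim:colours}
With probability at least $1-\e^{-\mu^6n}$, the following holds for every admissible $(B,S')$. There is an injection $f:I\setminus B\to W\setminus(I\cup B)$ such that each $f(w)$ is a partner of $w$, and the cross edges of the pairs $(w,f(w))$ have distinct colours, all in the set
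\[
S_f:=S'\cup\{\chi(e): e\text{ is an edge of a site in the image of }f\}.
\]
\end{claim}

\begin{proof}
Fix an admissible $(B,S')$. Let $E$ be the set of pairs of partners. Label each pair by the list of colours of its cross edges, taken in a fixed order. The labels are independent and uniform in $\Sigma=[n-1]^{2k}$.

We construct a spread labelled set. Go through $I\setminus B$ in a fixed order, and choose $f(w)$ uniformly among the unused partners of $w$ outside $B$. There are always at least $m$ choices. The chosen pairs have $2k|I\setminus B|\ge m$ cross edges in total, and by admissibility this number equals $|S_f|$. Choose a uniformly random bijection from these cross edges to $S_f$.

The result is a labelled set of size at most $m$. By~\eqref{eq:falling}, it contains $j$ given elements with probability at most $m^{-j}(\e/m)^{2kj}$. So it is $(q/|\Sigma|)$-spread for
\[
q=\frac1m\left(\frac{\e n}{m}\right)^4=O\!\left(\frac1{\mu^5n}\right).
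\]
Apply Lemma~\ref{lem:labelled} with $p=1$, $r=1$, $\ell=m$ and $u=\lfloor2^{-12}/q\rfloor=\Omega(\mu^5n)$. It shows that a suitable $f$ exists, except with probability $\e^{-\Omega(\mu^5n)}$.

There are at most $\exp(2\lambda\log(\e/\lambda)n)$ admissible pairs. Since $\beta\ll\mu$ and $d\le1/\mu$, a union bound proves the claim.
\end{proof}

The total failure probability so far is at most $2\e^{-\eps n}$. Assume that the conclusions of Claims~\ref{claim:link} and~\ref{claim:colours} hold. The rest of the proof is deterministic.

\paragraph{Completing the embedding.}
Let $T$ fit the pattern, with $F$ and $Z$ as in Definition~\ref{def:pattern}, and identify $P$ with $F^Z$. Delete from $P_1$ every branch that contains an end of a faulty edge, and every branch that contains the parent in $T$ of a vertex outside $F$. By (F2), we delete at most $2\eps n$ branches, and hence at most $2\eps sn\le\alpha n$ vertices. Let $F^*$ be the subforest of $T$ induced by the remaining vertices of $P_1$. Note that $Z\subseteq Z_1\subseteq V(F^*)$.

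We check that $F^*$ is spaced in $T$. Let $y$ be a new root of $F^*$. If $y\in Z$, then $y$ is a new root of $F$, so its parent and grandparent lie outside $F$. If $y\notin Z$, then $y$ is a new root of $P_1$, because branches were deleted whole. In that case its parent and grandparent lie in $V(P)\setminus V(P_1)$. Pairs of the same kind are disjoint because $F$ and $P_1$ are spaced, and pairs of different kinds are disjoint because $V(P)=V(F)$.

Call the vertices of $T$ outside $F^*$ \emph{missing}. There are at most $4d\beta n+2\alpha n\le5d\beta n$ of them. By (F2), at most $\eps n+2\alpha n\le3\alpha n$ of them have a descendant in $F^*$; call these \emph{early}.

If a site lies in $F^*$, then its centre has the same neighbours in $T$ as in $P_1$. Indeed, the centre has the same degree in $P_1$ as in $P$, it is not in $Z$, and it has no child outside $F$. Let $I^*$ be the set of sites of $I$ that lie in $F^*$.

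We start from $\phi':=\phi|_{V(F^*)}$ and extend it to all of $T$, keeping the following property.
\begin{enumerate}[$(\ast)$]
\item The map $\phi'$ is injective. All edges of $T$ inside its domain, except those of the sites in $I^*$, are mapped to edges of $G$ with distinct colours.
\end{enumerate}
This holds at the start. The edges of $F[Z]$ have distinct colours in $U$, and those of $P_1[Z_1]$ have distinct colours in $S\setminus U$. The other relevant edges are non-faulty edges of $E_\phi$, and so they have distinct colours outside $S$.

Some centres of sites will be moved during the process, but no other vertex will. Call a site \emph{intact} if it lies in $F^*$ and its centre has not been moved.

Go through the early vertices in order of depth, and then through the other missing vertices in order of depth. Skip vertices that have already been embedded. When we reach a vertex $z$, its parent has an image, say $x$. There are two cases.

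\emph{Case 1: $z$ is the grandparent $y''$ of a new root $y$ of $F^*$.} Then $z$ is early, and we embed $y''$ and $y'$ together. Since $F^*$ is spaced, their only embedded neighbours are $y$ and the parent of $z$. Consider the family given by (L2) for $x$, $\phi'(y)$ and the required orientation.

So far at most $3\alpha n$ spare edges have been used, and at most $11\alpha n$ colours of $S$ are in use: $2\alpha n$ initially, and at most three more for each step. At most $\eps n$ spare edges are faulty. As $\alpha\ll\beta$, some path in the family has an unused, non-faulty spare edge in the middle and unused colours on its outer edges. Its two inner vertices are free, because in Case~2 early vertices bring only vertices of $V_0$ into the image. Map $y''$ and $y'$ to these two vertices.

\emph{Case 2: otherwise.} The parent of every new root is embedded in Case~1, so the only embedded neighbour of $z$ is its parent. Choose a vertex $y$ outside the image of $\phi'$. If $z$ is early, choose $y\in V_0$; this is possible since $b>5\alpha n$. Consider the family given by (L1) for $x$, $y$ and the required direction.

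At most $\alpha n+5d\beta n$ sites are not intact, and at most $2\alpha n+15d\beta n$ colours of $S$ are in use. These two numbers add up to less than $\mu^5n$. So the family contains an intact site $w$ whose $k+1$ associated edges have unused colours. Move $w$ to $y$, and map $z$ to the vacated vertex $\phi(w)$.

Both cases preserve $(\ast)$, and the process ends with a bijection $\phi':V(T)\to V$. Let $B$ be the set of sites that are not intact. Then $|B|\le\lambda n$, and $I\setminus B=I^*$ because no site of $I$ was moved.

Let $S'$ be the set of colours that do not appear on the edges covered by $(\ast)$. We check that $(B,S')$ is admissible. The tree $T$ has exactly as many edges as there are colours, so $|S'|=k|I\setminus B|$. The $\chi$-colours of the intact sites outside $I$ are in use, so they avoid $S'$. Every colour of $S^*\setminus S'$ is a colour of $S$ in use, so
\[
|S^*\setminus S'|\le2\alpha n+15d\beta n .
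\]
Every colour of $S'\setminus S^*$ is the $\chi$-colour of a spare edge, of the parent edge of a vertex in a deleted branch, or of an edge of a moved site. So
\[
|S'\setminus S^*|\le b+\alpha n+10d\beta n .
\]
Together these give $|S'\triangle S^*|\le\lambda n$.

Take $f$ from Claim~\ref{claim:colours}, and exchange the images of $w$ and $f(w)$ for every $w\in I^*$. All these sites are intact, so their edges are now mapped to the cross edges of the pairs $(w,f(w))$. No other edge of $T$ is affected. The cross edges have distinct colours, and each of these colours was either unused or has just been released by a site $f(w)$. We have found a rainbow copy of $T$ in $G$.
\end{proof}

\section{Covering all trees with few patterns}\label{sec:patterns}

\begin{proof}[Proof of Proposition~\ref{prop:patterns}]
Root the oriented tree $T$ arbitrarily. Let $v$ be a deepest vertex with at least $3b$ descendants. Then $v$ has at most $3db$ descendants, and in particular it is not the root. Remove all descendants of $v$, and apply Lemma~\ref{lem:cut} with $\eta=\zeta$ to what is left.

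We obtain a forest $F$ that is spaced in $T$, and a core $Z$ of $F$ with $|Z|\le h:=\lfloor2\zeta n\rfloor$. Put $P=F^Z$. Then $n-4d\beta n\le|V(P)|\le n-3b$, and the components of $P$ have at most $s':=1+250d^2/\zeta^3$ vertices each. Condition (F2) holds, since only $v$ and the at most $\zeta n$ vertices omitted by Lemma~\ref{lem:cut} can have their parent or a descendant in $F$.

Next, consider any forest $J$ on a set $Z$ of at most $h$ vertices, and embed it greedily into $D_0[V_0]$, working downwards from the roots. By (Q), each vertex has at least $\beta^2n$ possible images that keep the embedding rainbow with colours in $S$. As $|V_0|\le\beta n$, we conclude that
\begin{equation}\label{eq:random-map}
\PP\left[\begin{array}{c}\text{a uniformly random map $Z\to V_0$ is a rainbow}\\ \text{embedding of $J$ into $D_0[V_0]$ with colours in $S$}\end{array}\right]\ge\beta^{h}.
\end{equation}
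In particular, $F[Z]$ has such an embedding $\psi$. If $U$ is its set of colours, then $T$ fits $(P,\psi,U)$. This proves the first assertion.

Now suppose that $d/\delta\le(\log n)^c$. If $c$ is small enough, then $s'\le(\log n)/5$. Up to isomorphism, there are then at most $8^{s'}\le\sqrt n$ rooted oriented trees with at most $s'$ vertices. So the forests $P$ obtained above fall into at most $(n+1)^{\sqrt n}$ isomorphism classes. Fix a representative $P$ of each class, and let $Z$ be its set of roots.

There are at most $(2h+1)^h\le n^n$ rooted oriented forests on $Z$. Take $\lceil n^2\beta^{-h}\rceil$ independent uniformly random maps $Z\to V_0$. By~\eqref{eq:random-map}, the probability that some forest on $Z$ is not suitably embedded by any of them is at most $n^n\e^{-n^2}<1$. Hence there is a family $\Psi_P$ of at most $\lceil n^2\beta^{-h}\rceil$ injections that contains a suitable embedding of \emph{every} forest on $Z$.

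It follows that every $T$ fits a pattern $(P,\psi,U)$ in which $P$ is a representative, $\psi\in\Psi_P$ and $|U|\le h$. The number of these patterns is at most
\[
(n+1)^{\sqrt n}\cdot\lceil n^2\beta^{-h}\rceil\cdot\sum_{i\le h}\binom ni=\exp\big(O(\zeta\log(1/\zeta)\,n)\big)\le\e^{\eps n/2},
\]
where we used $n^{-1/100}\le\zeta\ll\eps$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that $O(d\log(d/\delta)\,n)$ random edges and $n-1$ random colours make a graph of minimum degree $\delta n$ rainbow universal for $\cT(n,d)$. Two questions remain.

The condition $d/\delta\le(\log n)^c$ was used only to count the forests $P$ in Section~\ref{sec:patterns}. Can it be removed? For bounded $d$ and $\delta=1/n$, this amounts to a rainbow version of Montgomery's universality theorem~\cite{Mont} with exactly $n-1$ colours, which our argument does not give.

For $\delta\le d^{-2}/4$, Proposition~\ref{prop:lower} shows that $np$ must be $\Omega(d\log d+\log(1/\delta))$, whereas our upper bound is $O(d\log(1/\delta))$. The two have the same order when $d$ is fixed and when $1/\delta$ is polynomial in $d$. It would be interesting to know whether the lower bound is correct in between.

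\appendix

\section{Proof of Lemma~\ref{lem:spread}}\label{app:spread}

Put $p_0=2^{12}q$. We first describe one round. Let $\cH$ be a family of subsets of $X$ of size at most $j$, where $j\ge1$, and let $Y\sim X_{p_0}$. For $Q\in\cH$, let $M(Q)$ be a smallest set of the form $Q'\setminus Y$ with $Q'\in\cH$ and $Q'\subseteq Q\cup Y$. Then $M(Q)\subseteq Q$. Let $\mathcal U$ be the family of those sets $M(Q)$ that have size greater than $j/2$, and let $\cH'$ be the family of the others. We claim that
\begin{equation}\label{eq:round}
\EE\sum_{M\in\mathcal U}q^{|M|}\le2^{-5j}.
\end{equation}

For each set $L\subseteq X$ that contains a member of $\cH$, fix one such member $Q_L$. Suppose that $M=M(Q)$, and put $L=Y\cup M$. Then $Q_L$ is defined, $Q_L\subseteq Q\cup Y$ and $Q_L\setminus Y\subseteq M$. By minimality $Q_L\setminus Y=M$, and so $M\subseteq Q_L$. Thus each $L$ arises from at most $2^j$ pairs $(Y,M)$, since $Y=L\setminus M$. Moreover, $\PP[X_{p_0}=L\setminus M]\le p_0^{-|M|}\,\PP[X_{p_0}=L]$. Summing over $L$ bounds the left side of~\eqref{eq:round} by $2^j(q/p_0)^{j/2}=2^{-5j}$, as claimed.

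Call the round \emph{successful} if $\sum_{M\in\mathcal U}q^{|M|}\le2^{-j}$. By Markov's inequality, it fails with probability at most $2^{-4j}$.

Let $Y_1,\dots,Y_u$ be independent copies of $X_{p_0}$. Since $up_0\le p$, we may assume that their union lies in $X_p$. Start with $\cH$ equal to the support of $A$ and with $j=\ell$, and run rounds using $Y_1,Y_2,\dots$ in turn. After a successful round, replace $(\cH,j)$ by $(\cH',\lfloor j/2\rfloor)$. After a failed round, change nothing. Stop as soon as $j<r$.

The process stops after at most $\log_2(2\ell/r)\le u/2$ successes. So if it has not stopped after $u$ rounds, then at least $u/2$ rounds have failed, each with conditional probability at most $2^{-4r}$. This has probability at most $2^u\cdot2^{-2ru}\le2^{-ru}$.

Suppose that the process stops. Every set in the support of $A$ contains either a member of the final family $\cH$, or a member of the family $\mathcal U$ from some successful round. Since $A$ is $q$-spread, it contains a set of the second kind with probability at most $\sum2^{-j}<1$, where the sum is over finitely many distinct positive integers $j$. So the final family has a member $M$, and $|M|<r$. By induction on the rounds, $M\cup Y_1\cup\dots\cup Y_u$ contains a set $A_0$ from the support of $A$. Hence $|A_0\setminus X_p|<r$. \qed

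\section{Proof of Proposition~\ref{prop:lower}}

Let $X$ be the smaller side of $G_0$. Every edge of $G_0$ meets $X$, and a spanning tree of maximum degree at most $d$ has at most $d|X|$ edges that meet $X$.

(a) By the second moment method, with high probability $(1+o(1))(1-\delta)\e^{-C}n$ vertices outside $X$ are isolated in $\gnp{n}{C/n}$. In a spanning tree, each of them needs its own edge to $X$. Under the assumption on $C$, there are more than $d|X|$ of them.

(b) Let $T\in\cT(n,d)$ consist of a path with $\lceil n/(d-1)\rceil$ vertices, each carrying at most $d-2$ pendant leaves. Suppose that the perturbed graph contains a copy of $T$. Take the vertices of its path, the set $X$, and the neighbours of $X$ in this copy. Together they form a set of size at most $\lceil n/(d-1)\rceil+(d+1)|X|\le4n/d$. Every other vertex is joined to the path by a random edge. So $\gnp{n}{C/n}$ has a dominating set of size $j=\lfloor4n/d\rfloor$.

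The expected number of such sets is
\[
\binom nj\Big(1-(1-C/n)^j\Big)^{n-j}\le\exp\left(n\left(\frac4d\log\frac{\e d}4-\Big(1-\frac4d\Big)\e^{-4C/d}+o(1)\right)\right).
\]
Since $\e^{-4C/d}\ge d^{-1/2}$, this tends to $0$ when $d$ is sufficiently large. \qed

\end{document}
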